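\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\allowdisplaybreaks

\begin{document}

\title{\bf A Short Proof of the Gaussian Approximation for High-Dimensional $U$-statistics with Size-Dependent Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Koike (2025) bounded the Gaussian approximation error over rectangles for a vector of $U$-statistics of any fixed order, with no assumption on which Hoeffding component dominates. This paper gives a short proof of their bound and of their refinement for order two, under the same hypotheses and with the same error terms. The main step is a direct proof of a maximal inequality for non-negative $U$-statistics, in which a moment is expanded and its factors are integrated out one at a time against a random normalizer. Together with a coordinate-swapping argument, this removes the need for decoupling, induction on the order and martingale inequalities. Beyond textbook facts, only the inequalities of Nazarov and Bonami are quoted.
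\end{abstract}

\section{Introduction}\label{sec:intro}

Many estimators and test statistics are $U$-statistics whose kernel changes with the sample size $n$, typically through a bandwidth. Several components of the Hoeffding decomposition can then have the same size, as in the small bandwidth asymptotics of \citet{CCJ14}. Simultaneous inference on $p$ such statistics calls for a Gaussian approximation that keeps every component and lets $p$ be much larger than $n$.

\citet{IK25}, henceforth IK, obtained such an approximation. Their Theorem 1 covers every order $r$, and their Theorem 2 refines it for $r=2$. We prove both at full strength. The statements are due to IK, and the contribution of this paper is a simpler proof.

\paragraph{Related Literature and Technical Contributions:}
Gaussian approximation with logarithmic dependence on the dimension was developed for independent sums by \citet{CCK13,CCK17}, and for non-degenerate $U$-statistics by \citet{Chen18}. In fixed dimension, \citet{DP17,DP19} handled general $U$-statistics by exchangeable pairs and contraction kernels. IK joined these two lines of work, and we know of no other proof of their general theorem. \citet{Imai25} extends the case $r=2$ to non-identically distributed data, starting from IK's abstract central limit theorem (CLT) and martingale inequality. \citet{CH26} treat degenerate kernels of order two by passing through a Gaussian chaos, which gives a slower rate for the Gaussian target.

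We keep IK's outline, which is a Stein bound followed by maximal inequalities. We also keep their Stein coupling, which goes back to \citet{Do23}. The proof becomes simpler in four places.

\begin{enumerate}
\item IK prove their maximal inequality for non-negative $U$-statistics by induction on the order. Each step uses the Hoeffding decomposition, hypercontractivity and the randomization theorem of \citet{dlPG99}, which rests on decoupling. We obtain the same inequality from counting and H\"older's inequality (Lemma \ref{lem:pos}).

\item One symmetrization inequality (Lemma \ref{lem:sym}) reduces every error term in both theorems to non-negative $U$-statistics. It replaces IK's Lemmas 1--4, and with them the Davis decomposition, extrapolation, the sharp martingale Rosenthal inequality and Khintchine's inequality in function spaces. It also reduces the case analysis in their Lemma 5 to four short cases.

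\item The Stein identity is used without truncation, and its whole remainder is the error of the trapezoidal rule (Proposition \ref{prop:clt}). A single derivative estimate, proved here, controls all terms.

\item The covariance term is computed directly from its definition. This short calculation takes the place of the product formula and the accompanying lemmas that IK quote from \citet{DP17,DP19}.
\end{enumerate}

Each of these steps draws on earlier ideas, which are credited in Remarks \ref{rmk:clt}--\ref{rmk:prod}.

\paragraph{Organization:}
Section \ref{sec:main} states the two theorems, and Section \ref{sec:disc} comments on the scope of the argument. Appendix \ref{app:main} states three tools and deduces the theorems from them. Appendix \ref{app:aux} proves the tools.

\paragraph{General notation and convention:}
Let $[m]=\{1,\dots,m\}$ and $\max\emptyset=0$. The largest absolute entry of a vector or matrix is $\|\cdot\|_\infty$, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product of matrices. Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)^\top$. For a random variable or a kernel, $\|\cdot\|_q$ is the $L^q$ norm under the relevant probability measure. The class of rectangles in $\R^p$ is $\mathcal R_p$. The symbol $\lesssim$ hides a universal constant. A constant $C_r$ depends on $r$ alone and may change from line to line.

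\section{Main results}\label{sec:main}

\subsection{Notation for $U$-statistics}

Let $X=(X_1,\dots,X_n)$ be an i.i.d.\ sample from a law $P$ on a measurable space $S$. The letters $I,I',K,U$ denote subsets of $[n]$, and $X_I=(X_i)_{i\in I}$. A \emph{kernel of order $d$} is a measurable symmetric function $\phi:S^d\to\R$, or a constant if $d=0$. Put
\[
J_d(\phi)=\sum_{|I|=d}\phi(X_I),\qquad M(\phi)=\max_{|I|=d}|\phi(X_I)|.
\]
Integrating $k$ arguments of $\phi$ against $P$ gives a kernel $P^k\phi$ of order $d-k$. The kernel is \emph{degenerate} if $P\phi=0$ almost everywhere. An integrable kernel $\psi$ of order $r$ has the degenerate Hoeffding projections
\[
\pi_a\psi(x_1,\dots,x_a)=\sum_{K\subset[a]}(-1)^{a-|K|}P^{r-|K|}\psi(x_K),\qquad a\in[r],
\]
and
\begin{equation}\label{eq:hoef}
J_r(\psi)-\E J_r(\psi)=\sum_{a=1}^r\binom{n-a}{r-a}J_a(\pi_a\psi).
\end{equation}
For square-integrable kernels $\phi,\phi'$ of orders $a,b$ and for $0\le l\le s\le a\wedge b$, the \emph{contraction}
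\[
(\phi\star_s^l\phi')(y,z,z')=\int_{S^l}\phi(x,y,z)\,\phi'(x,y,z')\,P^l(dx)
\]
is defined for almost every $(y,z,z')\in S^{s-l}\times S^{a-s}\times S^{b-s}$. Finally, $\wt\chi$ is the average of a function $\chi$ over all permutations of its arguments.

\subsection{Main results}

Let $p\ge3$, $L=\log p$ and $1\le r\le n/4$. Take kernels $\psi_1,\dots,\psi_p\in L^4(P^r)$ with $\sigma_j^2=\Var J_r(\psi_j)>0$, and set
\[
W=\big(J_r(\psi_j)-\E J_r(\psi_j)\big)_{j\in[p]},\qquad \psi_{j,a}=\pi_a\psi_j/\sigma_j.
\]
For a centered square-integrable random vector $F$ in $\R^p$, write
\[
\rho(F)=\sup_{A\in\mathcal R_p}|\pr(F\in A)-\pr(Z\in A)|,\qquad Z\sim N(0,\Cov F).
\]
With the abbreviation $d=a+b-s-l$, define
\begin{align*}
\Delta_1(a,b;s,l,u)&=n^{2r+\frac{l-s-a-b-u}{2}}L^{\frac{d+u}{2}}
\Big(\E\max_{j,k}M\big(P^{d-u}(|\wt{\psi_{j,a}\star_s^l\psi_{k,b}}|^2)\big)\Big)^{1/2},\\
\Delta_1(a,b)&=\sum_{s=1}^{a\wedge b}\ \sum_{l=0}^{s\wedge(a+b-s-1)}\max_{0\le u\le d}\Delta_1(a,b;s,l,u),\\
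\Delta_2(a)&=\max_{0\le s<a}n^{4r-2a-2s-1}L^{2(a+s-1)}\E\max_jM\big(P^{a-s-1}(\psi_{j,a}^2)\big)^2.
\end{align*}

\begin{theorem}[IK, Theorem 1]\label{thm:general}
In this setting,
\[
\rho(W)\le C_r\Big\{\Big(L^2\max_{a,b\in[r]}\Delta_1(a,b)\Big)^{1/2}+\Big(L^5\max_{a\in[r]}\Delta_2(a)\Big)^{1/4}\Big\}.
\]
\end{theorem}

IK's applications use a refinement for $r=2$. In that case put $f_j=n\psi_{j,1}$, $g_j=\psi_{j,2}$ and $\kappa_j=P(g_j^2)$. In this notation their error terms are
\begin{align*}
\Delta_1'&=n^2L^3\max_j\|g_j\star_1^1g_j\|_2+n^{3/2}L^{5/2}\max_{j,k}\|f_j\star_1^1g_k\|_2\\
&\quad+nL^3\max_j\|f_j\|_2\Big(\E\max_kM(\kappa_k)^2\Big)^{1/4},\\
\Delta_{2,q}(1)&=n\max_j\|f_j\|_4^4+n^{4/q}L\,\big\|\max_j|f_j|\big\|_q^4,\\
\Delta_{2,q}(2)&=n^2L^3\max_j\|g_j\|_4^4+n^3L^2\max_j\|\kappa_j\|_2^2+nL^4\E\max_jM(P(g_j^4))\\
&\quad+n^{8/q}\log^5(np)\,\big\|\max_j|g_j|\big\|_q^4+n^{2+4/q}\log^3(np)\,\big\|\max_j\kappa_j\big\|_{q/2}^2.
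\end{align*}

\begin{theorem}[IK, Theorem 2]\label{thm:two}
Let $r=2$, $q\in[4,\infty]$ and $\psi_1,\dots,\psi_p\in L^q(P^2)$. Then, with $1/\infty=0$,
\[
\rho(W)\lesssim\sqrt{\Delta_1'}+\big\{L^5\big(\Delta_{2,q}(1)+\Delta_{2,q}(2)\big)\big\}^{1/4}.
\]
\end{theorem}

\section{Conclusion and Discussion}\label{sec:disc}

Both theorems follow from the same three tools. The difference between them lies in the fourth moments of the increments: Theorem \ref{thm:two} sums over the observations before maximizing over the coordinates. IK estimate this quantity only for $r=2$. Our estimate \eqref{eq:B} holds for every $r$, and its right-hand side involves only non-negative $U$-statistics, to which Lemma \ref{lem:pos} applies. We have not written out the resulting kernel norms for $r\ge3$, and we make no claim that the rates are optimal.

\appendix

\section{Proofs for Section \ref{sec:main}}\label{app:main}

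Let $X'$ be an independent copy of $X$. The operator $\tau_i$ acts on functions of $(X,X')$ by exchanging $X_i$ and $X_i'$, so it preserves expectations. The operator $\E_i$ acts on functions of $X$ by integrating out $X_i$. Put
\[
\delta_i=1-\tau_i,\qquad\delta_I=\prod_{i\in I}\delta_i,\qquad\Pi_I=\prod_{i\in I}(1-\E_i).
\]
Expanding the products shows that, for an integrable kernel $\phi$ of order $|I|$,
\begin{align}
\E[\delta_I\phi(X_I)\mid X]&=\Pi_I\phi(X_I),\label{eq:cond1}\\
\E[\delta_I\phi(X_I)\mid X,X_i']&=\delta_i\phi(X_I)\quad\text{if $\phi$ is degenerate and $i\in I$.}\label{eq:cond2}
\end{align}
Bounding a maximum by a sum gives, for any random variables $\eta_1,\dots,\eta_N$,
\begin{equation}\label{eq:union}
\big\|\max_{j\in[N]}|\eta_j|\big\|_m\le N^{1/q}\max_{j\in[N]}\|\eta_j\|_q,\qquad1\le m\le q.
\end{equation}

\subsection{A high-dimensional CLT via the trapezoidal rule}

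For each non-empty $I\subset[n]$, let $\xi_I$ be an $\R^p$-valued function of $X_I$ with finite fourth moments, such that $\E_i\xi_I=0$ for all $i\in I$. Set $F=\sum_I\xi_I$ and $\Sigma=\Cov F$, and define
\[
D_i=\delta_iF=\sum_{I\ni i}\delta_i\xi_I,\qquad
G_i=\sum_{I\ni i}\frac{\delta_i\xi_I}{|I|},\qquad
T=\frac12\sum_{i=1}^n\E[G_iD_i^\top\mid X].
\]
Let $v_i\in\R^p$ have coordinates $v_{ij}=|D_{ij}|\vee|G_{ij}|$. The three error terms are
\[
V=\E\|T-\Sigma\|_\infty,\qquad
B=\E\max_j\sum_{i=1}^n\E[v_{ij}^4\mid X],\qquad
\Lambda_q=\Big(\sum_{i=1}^n\E\|v_i\|_\infty^q\Big)^{1/q}.
\]

\begin{proposition}\label{prop:clt}
If $\Sigma_{jj}=1$ for all $j$, then for every $q\in[4,\infty)$,
\[
\rho(F)\lesssim L\sqrt V+L^{5/4}B^{1/4}+L^{3/2-1/q}\Lambda_q.
\]
\end{proposition}

\begin{rmk}[Comparison to earlier CLTs]\label{rmk:clt}
Proposition \ref{prop:clt} plays the role of IK's Theorem 6 and its corollary. The smooth maximum is that of \citet{CCK13}. The use of locally stable derivative bounds, and of anti-concentration inside the Stein solution, follows \citet{CCKK22} and IK. \citet{FK21} used exchangeability to cancel the third-order term. For sums of independent vectors, \citet[proof of Theorem 2(ii)]{CCKK26} express this cancellation by a trapezoidal identity, as we do here for the pair $(G_i,D_i)$.
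\end{rmk}

\subsection{Maximal inequalities}

In both lemmas, $\phi_1,\dots,\phi_N$ are kernels of order $d\le n$, and the right-hand side may be infinite.

\begin{lemma}\label{lem:sym}
Let $q\in[2,\infty)$ and $0\le c\le d$, and let $\mathcal K$ be a family of $c$-element subsets of $[n]$. With $I$ ranging over sets of size $d$,
\begin{multline*}
\E\max_j\sum_{K\in\mathcal K}\Big|\sum_{I\supset K}\delta_I\phi_j(X_I)\Big|^q\\
\le(2^de)^q(q+\log N)^{(d-c)q/2}\,\E\max_j\sum_{K\in\mathcal K}\Big(\sum_{I\supset K}\phi_j(X_I)^2\Big)^{q/2}.
\end{multline*}
\end{lemma}

\begin{lemma}\label{lem:pos}
If the kernels are non-negative, then for every $q\in[1,\infty)$,
\[
\big\|\max_jJ_d(\phi_j)\big\|_q\le C_d\max_{0\le u\le d}n^{d-u}(q+\log N)^u\big\|\max_jM(P^{d-u}\phi_j)\big\|_q.
\]
\end{lemma}

\begin{rmk}[Comparison to earlier inequalities]\label{rmk:max}
Symmetrizing by coordinate swaps and then applying hypercontractivity is a classical technique; see \citet{Bou80} and \citet{She94}. The feature of Lemma \ref{lem:sym} that matters here is the sum over $K$ inside the maximum. Lemma \ref{lem:pos} is IK's Theorem 8, with a different proof. Expanding a moment and adding one index set at a time is familiar from upper tail bounds for subgraph counts \citep{JOR04}. Controlling such a sum by random local maxima is in the spirit of the deletion method \citep{JR04}. What we add is a normalizer that grows with the set of indices already used. It yields the same $L^q$ norm on both sides, even when no higher moment exists.
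\end{rmk}

\subsection{Proof of Theorem \ref{thm:general}}\label{app:general}

Put $h_{j,a}=\binom{n-a}{r-a}\psi_{j,a}$. Let $\xi_{I,j}=h_{j,|I|}(X_I)$ for $1\le|I|\le r$, and $\xi_I=0$ for larger sets. By \eqref{eq:hoef}, $F_j=W_j/\sigma_j$. Hence $\rho(F)=\rho(W)$, and Proposition \ref{prop:clt} applies to $F$.

\paragraph{Step 1.} We compute $T-\Sigma$. Fix $j,k$ and write $\eta_{I,I'}=\xi_{I,j}\xi_{I',k}$. For $i\in I\cap I'$, degeneracy gives $\E[(\delta_i\xi_{I,j})(\delta_i\xi_{I',k})\mid X]=(1+\E_i)\eta_{I,I'}$. Therefore
\[
T_{jk}=\sum_{I,I'}\frac1{2|I|}\sum_{i\in I\cap I'}(1+\E_i)\eta_{I,I'}.
\]
Expanding the identity operator $\prod_{i\in I\cup I'}\{(1-\E_i)+\E_i\}$ gives
\[
\eta_{I,I'}=\sum_{K\subset I\cup I'}\Pi_K\E[\eta_{I,I'}\mid X_K].
\]
By degeneracy, only sets $K$ containing the symmetric difference $I\triangle I'$ contribute. Assign to such a triple $(I,I',K)$ the \emph{type}
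\[
\alpha=(a,b,s,l)=\big(|I|,\ |I'|,\ |I\cap I'|,\ |(I\cap I')\setminus K|\big),
\]
so that $|K|=d=a+b-s-l$. The operator $\E_i$ annihilates the term indexed by $K$ if $i\in K$, and fixes it otherwise. Thus $\sum_{i\in I\cap I'}(1+\E_i)$ multiplies this term by $s+l$.

If $K=\emptyset$, then $I=I'$ and $s+l=2|I|$. These terms add up to $\sum_I\E\eta_{I,I}=\Sigma_{jk}$. The other non-zero terms have $s\ge1$ and $d\ge1$, which is exactly the range of summation in $\Delta_1(a,b)$. From now on $\alpha$ ranges over these types.

Given $\alpha$ and $K$, a pair $(I,I')$ is specified by choosing $l$ indices outside $K$ and splitting $K$ into the three blocks $K\cap I\cap I'$, $I\setminus I'$ and $I'\setminus I$. Then $\E[\eta_{I,I'}\mid X_K]$ is $h_{j,a}\star_s^lh_{k,b}$ evaluated at these blocks. Averaging over the splittings symmetrizes the contraction. With $\phi^\alpha_{jk}=\wt{h_{j,a}\star_s^lh_{k,b}}$, we obtain
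\begin{equation}\label{eq:T}
T_{jk}-\Sigma_{jk}=\sum_\alpha\frac{s+l}{2a}\binom{n-d}{l}\frac{d!}{(s-l)!\,(a-s)!\,(b-s)!}\sum_{|K|=d}\Pi_K\phi^\alpha_{jk}(X_K).
\end{equation}

\paragraph{Step 2.} We bound $V$. The coefficient in \eqref{eq:T} is at most $C_rn^l$. By \eqref{eq:cond1}, Jensen's inequality and Lemma \ref{lem:sym} with $q=2$, $N=p^2$ and $\mathcal K=\{\emptyset\}$,
\begin{equation}\label{eq:V}
V\le C_r\max_\alpha V_\alpha,\qquad\text{where }V_\alpha^2=n^{2l}L^d\E\max_{j,k}J_d(|\phi^\alpha_{jk}|^2).
\end{equation}
Lemma \ref{lem:pos} with $q=1$ gives
\begin{equation}\label{eq:Valpha}
V_\alpha^2\le C_r\max_{0\le u\le d}n^{2l+d-u}L^{d+u}\E\max_{j,k}M\big(P^{d-u}(|\phi^\alpha_{jk}|^2)\big).
\end{equation}
Now $\binom{n-a}{r-a}\le n^{r-a}$ and $(2r-a-b)+l+\frac{d-u}2=2r+\frac{l-s-a-b-u}2$. Hence $V_\alpha\le C_r\max_u\Delta_1(a,b;s,l,u)$, and so $V\le C_r\max_{a,b}\Delta_1(a,b)$.

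\paragraph{Step 3.} We bound $\Lambda_q$ and $B$. For $a\in[r]$, with sums over the sets $I\ni i$ of size $a$, put
\[
D^a_{ij}=\sum_I\delta_i\xi_{I,j},\qquad\hat D^a_{ij}=\sum_I\delta_I\xi_{I,j},\qquad Q^a_{ij}=\sum_I\xi_{I,j}^2.
\]
By the definition of $v_i$ and by \eqref{eq:cond2},
\begin{equation}\label{eq:D}
v_{ij}\le\sum_{a=1}^r|D^a_{ij}|,\qquad D^a_{ij}=\E[\hat D^a_{ij}\mid X,X_i'].
\end{equation}
Jensen's inequality and Lemma \ref{lem:sym} with $\mathcal K=\{\{i\}\}$ therefore give
\[
\big\|\max_j|D^a_{ij}|\big\|_q\le C_r(q+L)^{(a-1)/2}\big\|\max_jQ^a_{ij}\big\|_{q/2}^{1/2}.
\]
Given $X_i$, the variable $Q^a_{ij}$ is a $U$-statistic of order $a-1$ in the other observations, with the non-negative kernel $h_{j,a}(X_i,\cdot)^2$. Apply Lemma \ref{lem:pos} conditionally, with exponent $q/2$, and then integrate over $X_i$. Since the law of $v_i$ does not depend on $i$, we get
\begin{equation}\label{eq:Lambda}
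\Lambda_q^4\le C_rn^{4/q}\max_{0\le s<a\le r}n^{2(a-1-s)}(q+L)^{2(a-1+s)}
\Big\|\max_j\max_{\substack{K\ni1\\|K|=s+1}}P^{a-1-s}(h_{j,a}^2)(X_K)\Big\|_{q/2}^2.
\end{equation}
Take $q=4$. The maximum over $K$ is at most $n^{2(r-a)}M(P^{a-1-s}(\psi_{j,a}^2))$, so $\Lambda_4^4\le C_r\max_a\Delta_2(a)$. Also $B\le\Lambda_4^4$. Proposition \ref{prop:clt} with $q=4$ now proves the theorem. \qed

\begin{rmk}[Relation to the product formula]\label{rmk:prod}
Identity \eqref{eq:T} is not new. IK obtain the corresponding expansion from \citet[Proposition 2.6]{DP19} and \citet[Lemma 3.3]{DP17}. Step 1 derives the required combination of these two results in one calculation.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:two}}

Keep the notation of Appendix \ref{app:general}, so that $h_{j,1}=(1-1/n)f_j$ and $h_{j,2}=g_j$. Write $\Delta=\Delta_{2,q}(1)+\Delta_{2,q}(2)$. Lowering $q$ to $4\vee\log n$ multiplies $\Delta$ by at most $e^8$. We may thus assume $q\le4\vee\log n$, and then $q+L\lesssim\log(np)$. By Proposition \ref{prop:clt} and \eqref{eq:V}, it is enough to show
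\begin{equation}\label{eq:goals}
L\Lambda_q^4\lesssim\Delta,\qquad B\lesssim\Delta,\qquad V_\alpha^2\lesssim L^{-4}(\Delta_1')^2+L\Delta\quad\text{for all }\alpha.
\end{equation}

\paragraph{Step 1.} In \eqref{eq:Lambda}, the pair $(a,s)$ is $(1,0)$, $(2,0)$ or $(2,1)$. Using \eqref{eq:union} for the last one, we find
\[
\Lambda_q^4\lesssim n^{4/q}\big\|\max_j|f_j|\big\|_q^4+n^{2+4/q}\log^2(np)\big\|\max_j\kappa_j\big\|_{q/2}^2+n^{8/q}\log^4(np)\big\|\max_j|g_j|\big\|_q^4.
\]
The right-hand side is at most $\Delta/L$.

\paragraph{Step 2.} By \eqref{eq:D} and Jensen's inequality, $B\le C_r\max_a\E\max_j\sum_i(\hat D^a_{ij})^4$. Apply Lemma \ref{lem:sym} with exponent $4$ and with $\mathcal K$ the family of all singletons. For any $r$, this gives
\begin{equation}\label{eq:B}
B\le C_r\mathcal Q,\qquad\text{where }\mathcal Q=\max_{a\in[r]}L^{2(a-1)}\E\max_j\sum_{i=1}^n(Q^a_{ij})^2.
\end{equation}
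We show that $\mathcal Q\lesssim\Delta$. For $a=1$ the sum is at most $J_1(f_j^4)$, and $\E\max_jJ_1(f_j^4)\lesssim\Delta_{2,q}(1)$ by Lemma \ref{lem:pos} and \eqref{eq:union}. For $a=2$,
\[
\sum_{i=1}^n(Q^2_{ij})^2=2J_2(g_j^4)+6J_3(\wt\chi_j),\qquad\chi_j(x,y,z)=g_j(x,y)^2g_j(x,z)^2.
\]
Define
\[
\omega=\max_j\max\big\{n^{3/2}\|\kappa_j\|_2,\ \ nL^{1/2}M(\kappa_j),\ \ n^{1/2}L\,M(P(g_j^4))^{1/2},\ \ L^{3/2}M(g_j)^2\big\}.
\]
By \eqref{eq:union}, $L^2\E\omega^2\le\Delta$. The Cauchy--Schwarz inequality bounds the partial integrals of $\chi_j$ as follows:
\begin{align*}
\textstyle\int\chi_j\,P(dz)&=g_j(x,y)^2\kappa_j(x),&
\textstyle\int\chi_j\,P(dx)&\le\{P(g_j^4)(y)\,P(g_j^4)(z)\}^{1/2},\\
\textstyle\iint\chi_j\,P(dy)P(dz)&=\kappa_j(x)^2,&
\textstyle\iint\chi_j\,P(dx)P(dz)&\le\|\kappa_j\|_2\{P(g_j^4)(y)\}^{1/2}.
\end{align*}
The roles of $y$ and $z$ are interchangeable, and the full integral is $\|\kappa_j\|_2^2$. Since $P^{3-u}\wt\chi_j$ is an average of such integrals,
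\[
n^{3-u}L^uM(P^{3-u}\wt\chi_j)\le\omega^2,\qquad u=0,1,2,3.
\]
Likewise $n^{2-u}L^uM(P^{2-u}(g_j^4))\le\omega^2$ for $u=1,2$. Lemma \ref{lem:pos} now yields
\[
L^2\E\max_j\sum_{i=1}^n(Q^2_{ij})^2\lesssim n^2L^2\max_j\|g_j\|_4^4+L^2\E\omega^2\lesssim\Delta.
\]

\paragraph{Step 3.} We prove the last bound in \eqref{eq:goals}. The following four cases cover all types.

(i) Suppose $l=0$. Then $\phi^\alpha_{jk}(X_K)$ is an average of products $\xi_{I,j}\xi_{I',k}$ with $I\cup I'=K$ and $I\cap I'\ne\emptyset$. Hence $J_d(|\phi^\alpha_{jk}|^2)\le\sum_iQ^a_{ij}Q^b_{ik}$. As $d\le a+b-1$, the Cauchy--Schwarz inequality gives $V_\alpha^2\le L\mathcal Q\lesssim L\Delta$.

(ii) Suppose $\alpha=(2,2,2,1)$. Then $|\phi^\alpha_{jk}|^2=|P(g_jg_k)|^2\le\kappa_j\kappa_k$, so \eqref{eq:Valpha} gives $V_\alpha^2\lesssim L\E\omega^2\le\Delta$.

(iii) Suppose $\alpha=(1,2,1,1)$ or $(2,1,1,1)$. Since $|f_j\star_1^1g_k|^2\le\|f_j\|_2^2\,\kappa_k$, \eqref{eq:Valpha} gives
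\[
V_\alpha^2\lesssim n^3L\max_{j,k}\|f_j\star_1^1g_k\|_2^2+n^2L^2\max_j\|f_j\|_2^2\,\E\max_kM(\kappa_k)\le L^{-4}(\Delta_1')^2.
\]

(iv) Suppose $\alpha=(2,2,1,1)$, so that $\phi^\alpha_{jk}=(g_j\star_1^1g_k+g_k\star_1^1g_j)/2$. Put $\theta=\max_j\|g_j\star_1^1g_j\|_2$ and $\kappa^*=\max_jM(\kappa_j)$. Let $A_j$ be the self-adjoint integral operator on $L^2(P)$ defined by $g_j$. Then $g_j\star_1^1g_k$ represents $A_jA_k$, and $\|A_j\|_{\rm op}^2\le\|A_j^2\|_{\rm HS}\le\theta$. Consequently,
\begin{gather*}
\|g_j\star_1^1g_k\|_2^2=\tr(A_j^2A_k^2)\le\theta^2,\qquad
(g_j\star_1^1g_k)(x,y)^2\le\kappa_j(x)\kappa_k(y),\\
\int(g_j\star_1^1g_k)(x,y)^2P(dx)=\|A_jg_k(\cdot,y)\|_2^2\le\theta\kappa_k(y).
\end{gather*}
Inserting these bounds in \eqref{eq:Valpha}, we obtain
\[
V_\alpha^2\lesssim n^2L^2\E(n\theta+L\kappa^*)^2\lesssim n^4L^2\theta^2+L^3\E\omega^2\le L^{-4}(\Delta_1')^2+L\Delta.
\]
This establishes \eqref{eq:goals}. \qed

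\section{Proofs of auxiliary results}\label{app:aux}

We quote two classical inequalities.

\emph{Nazarov's inequality} (\citealp{Naz03}; \citealp[Lemma A.1]{CCK17}). If $Z$ is a centered Gaussian vector in $\R^p$, $p\ge3$, whose coordinates have unit variance, then for all $z\in\R^p$ and $t>0$,
\begin{equation}\label{eq:naz}
\pr(Z\le z+t\mathbf 1)-\pr(Z\le z)\lesssim t\sqrt{\log p}.
\end{equation}

\emph{Bonami's inequality} (\citealp{Bon70}; \citealp[Theorem 9.21]{OD14}). If $Y$ is a real polynomial of degree at most $k$ in independent uniform random signs, then for all $t\ge2$,
\begin{equation}\label{eq:bon}
\|Y\|_t\le(t-1)^{k/2}\|Y\|_2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:clt}}

We may assume $\Lambda_q<\infty$. Replacing $F$ by $(F,-F)$ leaves $V$, $B$ and $\Lambda_q$ unchanged, at most doubles $L$, and turns compact rectangles into orthants. The indicator of any rectangle is a pointwise limit of indicators of compact ones. So it suffices to bound
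\[
\rho_0=\sup_{y\in\R^p}|\pr(F\le y)-\pr(Z\le y)|,\qquad Z\sim N(0,\Sigma).
\]

\paragraph{Step 1.} We smooth the indicator. Fix a smooth $g_0:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and let $\gamma(s)=g_0(L^{-1}\log s)$. For $\beta>0$ and $y\in\R^p$, put $\eps=L/\beta$ and
\[
m(x)=\max_j(x_j-y_j),\qquad\Theta(x)=\sum_je^{\beta(x_j-y_j)},\qquad H(x)=\gamma(\Theta(x)).
\]
Since $\beta m\le\log\Theta\le\beta m+L$, we have $1\{m\le-\eps\}\le H\le1\{m\le\eps\}$. Hence \eqref{eq:naz} gives
\begin{equation}\label{eq:smooth}
\rho_0\lesssim\eps\sqrt L+\sup_y|\E H(F)-\E H(Z)|.
\end{equation}
Write $x_t=\sqrt t\,x+\sqrt{1-t}\,Z$ and $f(x)=\int_0^1\E[H(x_t)-H(Z)]\,\frac{dt}{2t}$. Differentiating $\E H(x_t)$ in $t$ and using Gaussian integration by parts gives Stein's equation
\begin{equation}\label{eq:stein}
H(x)-\E H(Z)=x\cdot\nabla f(x)-\langle\Sigma,\nabla^2f(x)\rangle.
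\end{equation}

\paragraph{Step 2.} For $v\in[0,\infty)^p$, write $|\nabla^kf(x)|[v]=\sum_{j_1,\dots,j_k}|\partial_{j_1\dots j_k}f(x)|\,v_{j_1}\cdots v_{j_k}$. We construct functions $w_j\ge0$ such that, for all $x$ and $v$, all $k\in[4]$ and all $\|z\|_\infty\le1/\beta$,
\begin{equation}\label{eq:deriv}
|\nabla^kf(x+z)|[v]\lesssim\beta^{k-1}\sum_jw_j(x)v_j^k,\qquad\sum_jw_j(x)\lesssim\sqrt L.
\end{equation}
Consider the probability weights $\mu_j(x)=e^{\beta(x_j-y_j)}/\Theta(x)$. The mixed partial derivatives of $\Theta$ vanish, and $\partial_j^i\Theta=\beta^i\Theta\mu_j$. Also $|s^i\gamma^{(i)}(s)|\lesssim1/L$ for $i\in[4]$. The chain rule, written as a sum over the partitions $\mathcal P$ of $[k]$, and then Jensen's inequality give
\[
|\nabla^kH(x)|[v]\lesssim\frac{\beta^k}L\sum_{\mathcal P}\prod_{E\in\mathcal P}\Big(\sum_j\mu_j(x)v_j^{|E|}\Big)\lesssim\frac{\beta^{k-1}}\eps\sum_j\mu_j(x)v_j^k.
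\]
The left-hand side is zero when $|m(x)|>\eps$. A shift of $x$ by at most $1/\beta$ in each coordinate multiplies $\mu_j$ by at most $e^2$, and changes $m$ by at most $1/\beta\le\eps$. Since $\nabla^kf(x+z)=\frac12\int_0^1t^{k/2-1}\E\nabla^kH(x_t+\sqrt t\,z)\,dt$, the first bound in \eqref{eq:deriv} holds with
\[
w_j(x)=\frac1\eps\int_0^1\E\big[\mu_j(x_t)1\{|m(x_t)|\le2\eps\}\big]\frac{dt}{\sqrt t}.
\]
The second bound holds because $\sum_j\mu_j=1$ and, by \eqref{eq:naz}, $\pr(|m(x_t)|\le2\eps)\lesssim\eps\sqrt{L/(1-t)}$.

\paragraph{Step 3.} Let $\varphi_i(t)=G_i\cdot\nabla f(\tau_iF+tD_i)$ for $t\in[0,1]$. Degeneracy gives $\sum_i\E[G_i\mid X]=F$, so
\[
\sum_i\E\varphi_i(1)=\E[F\cdot\nabla f(F)],\qquad\sum_i\E\varphi_i'(1)=2\E\langle T,\nabla^2f(F)\rangle.
\]
The swap $\tau_i$ changes $\varphi_i(t)$ into $-\varphi_i(1-t)$. Hence $\E\varphi_i(0)=-\E\varphi_i(1)$ and $\E\varphi_i'(0)=\E\varphi_i'(1)$. With \eqref{eq:stein}, this yields the exact identity
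\begin{equation}\label{eq:exact}
\E H(F)-\E H(Z)=\E\langle T-\Sigma,\nabla^2f(F)\rangle+\frac12\sum_i\E e_i,
\end{equation}
where
\[
e_i=\varphi_i(1)-\varphi_i(0)-\tfrac12\{\varphi_i'(0)+\varphi_i'(1)\}.
\]
By \eqref{eq:deriv} with $v=\mathbf 1$, the first term in \eqref{eq:exact} is $\lesssim\sqrt L\,\beta V$ in absolute value.

The variable $e_i$ is the error of the trapezoidal rule for $\int_0^1\varphi_i'$, so $|e_i|\le\sup|\varphi_i'''|/12$. If $\|v_i\|_\infty\le1/\beta$, then \eqref{eq:deriv} with $k=4$ gives $|e_i|\lesssim\beta^3\sum_jw_j(F)v_{ij}^4$. Otherwise, bound the four terms of $e_i$ separately by \eqref{eq:deriv} with $z=0$ and $k=1,2$, and use $u+\beta u^2\le2(\beta^{-1}+\beta^3u^4)$ for $u\ge0$. In either case,
\[
|e_i|\lesssim\beta^3\sum_j\{w_j(F)+w_j(\tau_iF)\}v_{ij}^4+\frac{\sqrt L}\beta1\{\|v_i\|_\infty>1/\beta\}.
\]
Since $\tau_iv_i=v_i$, the terms with $w_j(\tau_iF)$ and $w_j(F)$ have equal expectations. Conditioning on $X$ gives $\E\sum_jw_j(F)\sum_iv_{ij}^4\lesssim\sqrt L\,B$. Markov's inequality gives $\sum_i\pr(\|v_i\|_\infty>1/\beta)\le(\beta\Lambda_q)^q$. Therefore \eqref{eq:smooth} and \eqref{eq:exact} imply
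\[
\rho_0\lesssim\frac{\sqrt L}\beta\big\{L+\beta^2V+\beta^4B+(\beta\Lambda_q)^q\big\}.
\]
Choose $1/\beta=(V/L)^{1/2}+(B/L)^{1/4}+L^{-1/q}\Lambda_q$, which is positive because $F\ne0$. Each term in braces is then at most $L$, so $\rho_0\lesssim L^{3/2}/\beta$. This is the asserted bound. \qed

\subsection{Proof of Lemma \ref{lem:sym}}

Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs, independent of $(X,X')$. Write $\zeta_I=\prod_{i\in I}\zeta_i$, and let $\E_\zeta$ denote expectation over the signs alone. Exchanging $X_i$ and $X_i'$ whenever $\zeta_i=-1$ preserves the law of $(X,X')$ and multiplies $b_{j,I}=\delta_I\phi_j(X_I)$ by $\zeta_I$. Hence the left-hand side of the lemma equals $\E\max_jY_j$, where
\[
Y_j=\sum_{K\in\mathcal K}\Big|\sum_{I\supset K}\zeta_{I\setminus K}\,b_{j,I}\Big|^q.
\]
Each inner sum has degree $d-c$ in the signs. Put $t=q+\log N$, so that $N^{q/t}\le e^q$. By \eqref{eq:union}, the triangle inequality in $L^{t/q}$ and \eqref{eq:bon},
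\[
\E_\zeta\max_jY_j\le e^q\max_j\big(\E_\zeta Y_j^{t/q}\big)^{q/t}\le e^qt^{(d-c)q/2}\max_j\sum_{K\in\mathcal K}\Big(\sum_{I\supset K}b_{j,I}^2\Big)^{q/2}.
\]
Let $X^\zeta$ be the first sample after the exchanges. Then $b_{j,I}=2^d\E_\zeta[\zeta_I\phi_j(X^\zeta_I)]$, so $b_{j,I}^2\le4^d\E_\zeta[\phi_j(X_I^\zeta)^2]$. The last maximum is a convex, non-decreasing function of the array $(b_{j,I}^2)$. Jensen's inequality therefore moves $\E_\zeta$ outside it. Taking expectations finishes the proof, because $X^\zeta$ has the law of $X$. \qed

\subsection{Proof of Lemma \ref{lem:pos}}

We may assume that $d\ge1$, that the right-hand side is finite, and that $P^d\phi_j>0$ for some $j$. Let $m=\lceil q+\log(N+1)\rceil$, so that $m\le3(q+\log N)$. For $U\subset[n]$, define
\[
R(U)=\sum_{u=0}^d(dm)^un^{d-u}\max_j\max_{K\subset U,\,|K|=u}P^{d-u}\phi_j(X_K).
\]
This is a positive function of $X_U$, and it is non-decreasing in $U$. At most $|U|^un^{d-u}$ sets of size $d$ meet $U$ in exactly $u$ points. Hence, whenever $|U|\le dm$,
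\begin{equation}\label{eq:count}
\sum_{|I|=d}\E[\phi_j(X_I)\mid X_U]=\sum_{|I|=d}P^{d-|I\cap U|}\phi_j(X_{I\cap U})\le R(U).
\end{equation}
Put $R=R([n])$ and $Y=R\vee\max_jJ_d(\phi_j)$. Then $Y\le n^dR$, so $\E Y^q<\infty$. It suffices to show that $\|Y\|_q\le e\|R\|_q$.

Fix $j$. For $k\in[m]$, with $I_1,\dots,I_k$ ranging over sets of size $d$, let
\[
a_k=\sum_{I_1,\dots,I_k}\E\big[\phi_j(X_{I_1})\cdots\phi_j(X_{I_k})\,R(I_1\cup\dots\cup I_k)^{q-k}\big].
\]
Suppose $q<k\le m$. The exponent $q-k$ is negative, so replacing the argument of $R$ by $U=I_1\cup\dots\cup I_{k-1}$ can only increase $a_k$. After this replacement, condition on $X_U$ and sum over $I_k$ using \eqref{eq:count}. The result is $a_k\le a_{k-1}$. Using $R(U)\le R$ at both ends of this chain, we obtain
\[
\E\big[J_d(\phi_j)^mR^{q-m}\big]\le a_m\le a_{\lfloor q\rfloor}\le\E\big[J_d(\phi_j)^{\lfloor q\rfloor}R^{q-\lfloor q\rfloor}\big]\le\E Y^q.
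\]
Since $Y^m\le R^m+\sum_jJ_d(\phi_j)^m$, it follows that $\E[Y^mR^{q-m}]\le(N+1)\E Y^q$. By H\"older's inequality,
\[
\E Y^q\le\big(\E[Y^mR^{q-m}]\big)^{q/m}(\E R^q)^{1-q/m}\le\big((N+1)\E Y^q\big)^{q/m}(\E R^q)^{1-q/m}.
\]
Rearranging gives $\|Y\|_q\le(N+1)^{1/(m-q)}\|R\|_q\le e\|R\|_q$. \qed

\end{document}
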